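\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sV}{\mathsf V}
\newcommand{\Wa}{W_0^{\prime\alpha}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Duality for Euler wedges:\\ short proofs of the geometric
Bisognano--Wichmann and Spin--Statistics Theorems}
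\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morinelli, Neeb and \'Olafsson stated a Bisognano--Wichmann Theorem and a
Spin--Statistics Theorem for nets of standard subspaces on abstract Euler
wedges. We give short proofs that use only basic properties of modular
operators and elementary complex analysis. Twisted locality says that a
certain antiunitary operator maps a standard subspace into itself. Its square
maps the subspace onto itself, and duality follows. The remaining identities
are read off from the modular data. Duality and the Spin--Statistics Theorem
are obtained under fewer hypotheses. The Bisognano--Wichmann property holds
if and only if the twist commutes with the modular operator. The original
proof uses this condition tacitly, and an example on the circle shows that
the statement is false without it.
\end{abstract}

\section{Introduction}

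In Algebraic Quantum Field Theory, the modular objects of a wedge region
often have a geometric meaning. Two classical relations express this.
\begin{itemize}
\item The Bisognano--Wichmann property identifies the modular group of a
wedge with a one-parameter group of symmetries. For conformal nets it follows
from locality and positivity of the energy (\cite{BGL93,GF93,DLR01,Lo08}).
\item The Spin--Statistics relation identifies the square of the operator
that twists locality with a central symmetry, typically a rotation by $2\pi$
(\cite{GL95,Ku95}).
\end{itemize}

Building on \cite{MN21}, Morinelli, Neeb and \'Olafsson \cite{MNO26} treat
both relations for a connected Lie group $G$ with an Euler element $h$ and
the associated involution $\tau$. Their data are a unitary representation $U$
of $G$ and a covariant net $\sH$ of standard subspaces on the orbit of the
abstract wedge $W_0=(h,\tau)$. Let $(\Delta,J)$ be the modular pair of
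$\sV=\sH(W_0)$. The complements $\Wa$ of $W_0$ are labeled by central
elements $\alpha$. Locality asks for a \emph{twist}, that is, a unitary
$Z\in U(G)'$ with
\begin{equation}\label{eq:twist}
JZJ=Z^{-1}\qquad\text{and}\qquad \sH(\Wa)\subseteq Z\sV'.
\end{equation}

Their Geometric Bisognano--Wichmann Theorem \cite[Thm.~3.10]{MNO26} concerns
isotone nets whose energy is positive on a sufficiently large cone. It
asserts that \eqref{eq:twist} implies twisted duality and
$\Delta^{-it/2\pi}=U(\exp th)$. Their Spin--Statistics Theorem
\cite[Thm.~3.13]{MNO26} starts from a regular net with the
Bisognano--Wichmann property. It produces twists with $Z^2=U(\alpha)$ and an
antiunitary extension of $U$ that determines the net.

Under the hypotheses of the first theorem, we show that \emph{every} twist
satisfies
\[
\sH(\Wa)=Z\sV',\qquad Z^2=U(\alpha),\qquad
U(\exp 2th)=\Delta^{-it/2\pi}Z\Delta^{-it/2\pi}Z^{-1}
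\]
(Theorem~\ref{thm:BW}). Thus the Bisognano--Wichmann property holds exactly
when $Z$ commutes with $\Delta$. \emph{This condition is missing from the
statement of \cite[Thm.~3.10]{MNO26}, and the Bisognano--Wichmann assertion
made there is false without it} (Example~\ref{ex:circle}). The condition is
automatic for local nets, for graded local nets and for irreducible $U$.

With this necessary correction, we prove both theorems in full. The
assumptions that $\ker U$ is discrete and that $\g_0=[\g_1,\g_{-1}]$ are not
needed. The second theorem also holds without isotony and the spectral
condition (Theorem~\ref{thm:SS}).

The main step is as follows. Suppose that $JU(g)J=U(\tau(g))$ for $g\in G$,
and choose $r\in G$ with $r.W_0=\Wa$. By \eqref{eq:twist}, the operator
$A=ZJU(r)$ maps $\sV$ into itself. Its square is $U(\tau(r)r)$, and
$\tau(r)r$ fixes $W_0$. Hence
\[
\sV=A^2\sV\subseteq A\sV\subseteq\sV .
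\]
This is the duality relation $U(r)\sV=Z\sV'$. Comparing the modular
conjugations of its two sides gives $Z^2=U(\alpha)$, and comparing the
modular groups gives the formula for $U(\exp 2th)$.

The established proof, as found in \cite[\S2]{DLR01} and \cite{MNO26}, starts
from Borchers' Theorem. It shows that $z(t)=\Delta^{it}U(\exp 2\pi th)$ is a
one-parameter group independent of the wedge. It then derives duality from
Takesaki's Theorem or its analog for standard subspaces, and finally proves
$z(t)=z(-t)$. To pass from there to Spin--Statistics, \cite{MNO26} uses a
Regularity Theorem, the Euler Element Theorem \cite[Thm.~3.1]{MN24}, and the
results \cite[Thm.~4.12, Prop.~4.16]{MN21} on Brunetti--Guido--Longo nets.
Of all these tools we keep only Borchers' Theorem \cite{Bo92}, and we include
Florig's short proof of it \cite{Fl98}. Regular nets without positive energy
require one more lemma of a few lines.

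We have not found the squaring argument in the literature, but the other
ingredients have predecessors. Extending Borchers' relations to the whole
group is standard for conformal nets. For the M\"obius group,
\cite[\S2]{DLR01} already expresses the dilations through the modular groups
of two complementary intervals. That paper also requires the twist to commute
with $z(t)$, which is equivalent to our commutation condition. It does not
assume $JZJ=Z^{-1}$, the part of the axiom on which our shortcut rests.
Obtaining Spin--Statistics by comparing modular conjugations goes back to
\cite{GL95,Ku95}, and square roots of $U(\alpha)$ serve as twists in
\cite{MN21}. Lemma~\ref{lem:reflect} adapts the analytic continuation behind
the Euler Element Theorem, with a spectral cutoff in place of analytic vectors.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} collects what we need about abstract wedges.
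\item Section~\ref{sec:main} contains the two theorems and their proofs.
\item Section~\ref{sec:circle} shows that the commutation condition cannot be
dropped.
\item Section~\ref{sec:vN} carries the argument over to von Neumann algebras.
\item Appendix~\ref{app} lists the facts (S1)--(S3) on standard subspaces and
proves the two analytic lemmas.
\end{itemize}

\noindent\textbf{Notation and conventions:}
\begin{itemize}
\item Scalar products are linear in the second argument.
\item Unitary representations are strongly continuous, and
$U(\exp tx)=e^{t\partial U(x)}$.
\item A prime denotes the commutant of a set of operators and the symplectic
complement of a real subspace.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected Lie group with Lie algebra $\g$. Let $h\in\g$ be an
\emph{Euler element}, so that $\ad h\neq0$ and
\[
\g=\g_1\oplus\g_0\oplus\g_{-1},\qquad \g_j=\ker(\ad h-j).
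\]
We assume that $G$ has an involutive automorphism $\tau$ whose differential
is $(-1)^j$ on $\g_j$, and we put $G_\tau=G\rtimes\{1,\tau\}$. The inverse
function theorem and connectedness give the following principle.
\begin{itemize}
\item[(Gen)] A subgroup of $G$ that contains $\exp(\R x)$ for all $x$ in a
spanning subset of $\g$ equals $G$.
\end{itemize}

\subsection{Abstract Euler wedges}

The definitions are those of \cite{MN21,MNO26}. The group $G_\tau$ acts on
$\g\times G\tau$ by
\[
g.(x,\sigma)=(\pm\Ad(g)x,\ g\sigma g^{-1}),
\]
with the plus sign exactly for $g\in G$. The \emph{wedge space} is the orbit
$\cW_+=G.W_0$ of $W_0=(h,\tau)$. The stabilizer
\[
G^{W_0}=\{g\in G:\Ad(g)h=h,\ \tau(g)=g\}
\]
contains $\exp\g_0$.

Fix a pointed closed convex cone $C\subseteq\g$ that is invariant under
$\Ad(G)$ and $-\Ad(\tau)$, and let $C_\pm=(\pm C)\cap\g_{\pm1}$. By
definition, $g_1.W_0\le g_2.W_0$ if
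$g_2^{-1}g_1\in\exp(C_+)G^{W_0}\exp(C_-)$. We only use that
$\exp(x).W_0\le W_0$ for $x\in C_\pm$.

\subsection{Twisted complements}

Call a central element $\alpha\in G$ \emph{admissible} if
$\tau(\alpha)=\alpha^{-1}$ and $\Wa:=(-h,\alpha\tau)$ lies in $\cW_+$.
For admissible $\alpha$, the letter $r$ always denotes an element of $G$ with
$r.W_0=\Wa$. This equation means that
\begin{equation}\label{eq:r}
\Ad(r)h=-h\qquad\text{and}\qquad r\tau(r)^{-1}=\alpha .
\end{equation}
The element $\tau(r)r=\alpha^{-1}r^2=r\tau(r)$ then fixes $h$ and is fixed
by $\tau$, so
\begin{equation}\label{eq:square}
\tau(r)r\in G^{W_0}.
\end{equation}

Admissible elements exist exactly when $h$ is \emph{symmetric}, that is,
$-h\in\Ad(G)h$. Indeed, if $\Ad(r)h=-h$, then $\Ad(r)\g_j=\g_{-j}$. Hence
$\Ad(\tau(r))=\Ad(r)$, so $r\tau(r)^{-1}$ is central, and it is inverted
by $\tau$.

The \emph{$\alpha$-twisted action} of $G_\tau$ agrees with the given action
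on $G$, and $g*_\alpha(x,\sigma)=g.(x,\alpha^{-1}\sigma)$ for $g\in G\tau$.
Since $\alpha$ is central and $\tau.(h,\alpha^{-1}\tau)=\Wa$, we have
\begin{equation}\label{eq:star}
\tau*_\alpha(g.W_0)=\tau(g).\Wa\qquad\text{for }g\in G.
\end{equation}

\section{The Bisognano--Wichmann and Spin--Statistics Theorems}
\label{sec:main}

\subsection{Nets of standard subspaces}

Let $(U,\cH)$ be a unitary representation of $G$. A \emph{net} $\sH$ assigns
a standard subspace $\sH(W)\subseteq\cH$ to each $W\in\cW_+$. Throughout,
$(\Delta,J)$ is the modular pair of $\sV:=\sH(W_0)$, and
\[
\delta(t):=\Delta^{-it/2\pi}.
\]
For admissible $\alpha$, an \emph{$\alpha$-twist} is a unitary $Z\in U(G)'$
satisfying \eqref{eq:twist}.

\begin{defn}[{\cite[Def.~3.1]{MNO26}}] A net may have the following
properties.
\begin{description}
\item[(Iso)] $W_1\le W_2$ implies $\sH(W_1)\subseteq\sH(W_2)$.
\item[(Cov)] $\sH(g.W)=U(g)\sH(W)$ for all $g\in G$ and $W\in\cW_+$.
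\item[(SC)] $-i\partial U(x)\ge0$ for all $x\in C$.
\item[(BW)] $\delta(t)=U(\exp th)$ for all $t\in\R$.
\item[(Reg)] $\sV_N:=\bigcap_{g\in N}U(g)\sV$ is cyclic for some identity
neighborhood $N\subseteq G$.
\item[(CTL)] Every admissible $\alpha$ has an $\alpha$-twist $Z$.
\end{description}
The next three properties ask that $Z$ in (CTL) can be chosen with an
additional feature.
\begin{description}
\item[(CTHD)] $\sH(\Wa)=Z\sV'$.
\item[(SS)] $Z^2=U(\alpha)$.
\item[(MRef)] $U^\alpha(\tau):=ZJ$ extends $U$ to a representation of
$G_\tau$, and $\sH(g*_\alpha W)=U^\alpha(g)\sH(W)$ for all $g\in G_\tau$ and
$W\in\cW_+$.
\end{description}
\end{defn}

In \cite{MNO26}, (CTHD) is also called (HK6). Our (MRef) contains both (HK7)
and (HK8) of that paper.

\subsection{The results}

Both theorems pass through the relation
\begin{equation}\label{eq:J}
JU(g)J=U(\tau(g))\qquad\text{for }g\in G.
\end{equation}

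\begin{prop}[Locality implies duality]\label{prop:dual}
Assume {\rm(Cov)} and \eqref{eq:J}. Then every $\alpha$-twist $Z$ has the
features required in {\rm(CTHD)}, {\rm(SS)} and {\rm(MRef)}.
\end{prop}

\begin{proof}
The operator $\Theta:=ZJ$ is an antiunitary involution with
$\Theta U(g)\Theta=U(\tau(g))$ and $\Theta\sV=Z\sV'$. The inclusion in
\eqref{eq:twist} reads $U(r)\sV\subseteq\Theta\sV$, so $A:=\Theta U(r)$ maps
$\sV$ into itself. By \eqref{eq:square} and (Cov), $A^2=U(\tau(r)r)$ maps
$\sV$ onto itself. Thus $\sV=A^2\sV\subseteq A\sV\subseteq\sV$, which gives
\begin{equation}\label{eq:dual}
\sH(\Wa)=U(r)\sV=\Theta\sV=Z\sV'.
\end{equation}
By (S1), (S2) and \eqref{eq:r}, the modular conjugations of $U(r)\sV$ and
$Z\sV'$ are
\begin{equation}\label{eq:conj}
U(r)JU(r)^{-1}=U(\alpha)J\qquad\text{and}\qquad ZJZ^{-1}=Z^2J.
\end{equation}
Hence $Z^2=U(\alpha)$. Finally, $U^\alpha(\tau):=\Theta$ extends $U$ to
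$G_\tau$, and \eqref{eq:star} and \eqref{eq:dual} give
\[
\sH(\tau*_\alpha(g.W_0))=U(\tau(g))\Theta\sV=\Theta\,\sH(g.W_0)
\qquad\text{for }g\in G.
\]
Together with (Cov), this is (MRef).
\end{proof}

\begin{thm}[Geometric Bisognano--Wichmann Theorem]\label{thm:BW}
Let $\sH$ satisfy {\rm(Iso)}, {\rm(Cov)} and {\rm(SC)}, and suppose that
$C_\pm$ has interior points in $\g_{\pm1}$. Then \eqref{eq:J} holds. For
every admissible $\alpha$, every $\alpha$-twist $Z$ and all $t\in\R$,
\begin{equation}\label{eq:main}
\sH(\Wa)=Z\sV',\qquad Z^2=U(\alpha),\qquad
U(\exp 2th)=\delta(t)Z\delta(t)Z^{-1}.
\end{equation}
In particular, if $h$ is symmetric and {\rm(CTL)} holds, then:
\begin{itemize}
\item[\rm(a)] $\sH$ satisfies {\rm(CTHD)}, {\rm(SS)} and {\rm(MRef)}.
\item[\rm(b)] $\sH$ satisfies {\rm(BW)} if and only if some twist commutes
with $\Delta$. In that case all twists do.
\end{itemize}
\end{thm}

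\begin{proof}
Consider the set of all $g\in G$ such that, for every $t\in\R$,
\begin{equation}\label{eq:rel}
\delta(t)U(g)\delta(-t)=U\bigl(\exp(th)\,g\exp(-th)\bigr)
\quad\text{and}\quad JU(g)J=U(\tau(g)).
\end{equation}
It is a subgroup, since all four expressions are multiplicative in $g$. It
contains $\exp\g_0$, because $U(\exp\g_0)$ preserves $\sV$ and so commutes
with $\Delta$ and $J$ by (S2). For $x\in C_\pm$, the assumptions (Iso), (Cov)
and (SC) allow us to apply Lemma~\ref{lem:borchers} to $T(a)=U(\exp ax)$ with
$\eps=\pm1$. Its conclusion is \eqref{eq:rel} for $g=\exp x$. As $\g_0$ and
the cones $C_\pm$ span $\g$, (Gen) shows that \eqref{eq:rel} holds on all
of $G$.

Proposition~\ref{prop:dual} now gives (a) and the first two identities in
\eqref{eq:main}. Comparing the modular groups in $U(r)\sV=Z\sV'$ yields
$U(r)\delta(-t)U(r)^{-1}=Z\delta(t)Z^{-1}$. Since
$\exp(th)\,r\exp(-th)=\exp(2th)\,r$, the case $g=r$ of \eqref{eq:rel} becomes
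\[
U(\exp 2th)=\delta(t)U(r)\delta(-t)U(r)^{-1}=\delta(t)Z\delta(t)Z^{-1}.
\]
If $Z$ commutes with $\Delta$, the right side is $\delta(2t)$, so (BW) holds.
Conversely, (BW) puts $\delta(t)$ in $U(G)$, which commutes with every twist.
\end{proof}

\begin{rem}
In the situation of Theorem~\ref{thm:BW}, a twist $Z$ commutes with $\Delta$
in the following cases.

\noindent(a) $Z$ is a function of a unitary $\Gamma$ with $\Gamma\sV=\sV$.
This follows from (S2), and it covers local nets ($Z=1$) and graded local
nets.

\noindent(b) $Z\in U(G)''$. Then $Z$ commutes with $U(\exp(-th))\delta(t)$,
which lies in $U(G)'$ by \eqref{eq:rel}, and hence with $\delta(t)$. This
covers functions of $U(\alpha)$. It also covers every twist if $U(G)'$ is
abelian, for example if $U$ is irreducible.
\end{rem}

\begin{thm}[Spin--Statistics Theorem]\label{thm:SS}
Let $\sH$ satisfy {\rm(Cov)}, {\rm(BW)} and {\rm(Reg)}. Then \eqref{eq:J}
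holds, so that $\tilde U(\tau):=J$ extends $U$ to $G_\tau$. The net $\sH$ is
the Brunetti--Guido--Longo net of $\tilde U$, that is,
\begin{equation}\label{eq:BGL}
\sH(x,\sigma)=\Fix\bigl(\tilde U(\sigma)e^{\pi i\partial U(x)}\bigr)
\qquad\text{for }(x,\sigma)\in\cW_+ .
\end{equation}
Moreover, $\sH$ satisfies {\rm(CTL)}, {\rm(CTHD)}, {\rm(SS)} and {\rm(MRef)},
and $Z^2=U(\alpha)$ holds for every $\alpha$-twist $Z$.
\end{thm}

\begin{proof}
As before, the elements $g$ with $JU(g)J=U(\tau(g))$ form a subgroup
containing $\exp\g_0$. Let $x\in\g_{\pm1}$ be so small that $\exp(-x)\in N$,
and put $T(a)=U(\exp ax)$. By (BW), $\delta(t)T(1)\delta(-t)=T(e^{\pm t})$.
Both $\sV_N$ and $T(1)\sV_N$ lie in $\sV$. Lemma~\ref{lem:reflect} therefore
gives $JT(1)=T(-1)J$ on $\sV_N$, and hence on $\cH$ by cyclicity. So the
subgroup contains $\exp x$ for all small $x\in\g_{\pm1}$, and by taking powers
for all $x\in\g_{\pm1}$. Now (Gen) proves \eqref{eq:J}.

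By (BW), $\Delta^{1/2}=e^{\pi i\partial U(h)}$. Thus
$\sV=\Fix(J\Delta^{1/2})$ is \eqref{eq:BGL} at $W_0$, and applying $U(g)$
gives it at $g.W_0$.

Let $\alpha$ be admissible. Choose a Borel square root on the unit circle,
and apply it to $U(\alpha)$ to obtain a unitary $Z\in U(G)'$ with
$Z^2=U(\alpha)$. By \eqref{eq:J}, the relation $JXJ=X^*$ holds for all
integer powers $X$ of $U(\alpha)$. It passes to complex linear combinations
and weak limits, so $JZJ=Z^{-1}$.

The subspaces $U(r)\sV$ and $Z\sV'$ have the same modular conjugation, by the
computation \eqref{eq:conj}. By (BW), both have the modular operator
$\Delta^{-1}$, because $\Ad(r)h=-h$ and $Z\in U(G)'$. Hence they coincide,
and $Z$ is an $\alpha$-twist. This proves (CTL), and
Proposition~\ref{prop:dual} gives the remaining claims.
\end{proof}

\begin{rem}
Regularity was used only to prove \eqref{eq:J}. So \eqref{eq:BGL} also holds
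for every net in Theorem~\ref{thm:BW} that satisfies (BW). This is the
corrected form of \cite[Cor.~3.16]{MNO26}.
\end{rem}

\section{A twisted local net on the circle}\label{sec:circle}

The proof of \cite[Thm.~3.10]{MNO26} takes the modular operator of $Z\sV'$ to
be $\Delta^{-1}$, whereas it is $Z\Delta^{-1}Z^{-1}$. The following example
shows that the two can differ. A related doubling construction for nets on
de Sitter space appears in \cite{MN22}.

\begin{ex}\label{ex:circle}
For a standard subspace $\sK$ of a Hilbert space $\cH_0$, with Tomita
operator $S_\sK$, put
\[
\widehat\sK:=\{(\xi,2S_\sK\xi):\xi\in\sK+i\sK\}\subseteq\cH_0\oplus\cH_0 .
\]
This is the fixed space of $\widehat J\widehat\Delta^{1/2}$, where
\begin{equation}\label{eq:hat}
\widehat J(\xi,\eta)=(J_\sK\eta,J_\sK\xi),\qquad
\widehat\Delta=4\Delta_\sK\oplus\tfrac14\Delta_\sK .
\end{equation}
Since $\widehat J\widehat\Delta\widehat J=\widehat\Delta^{-1}$, it is standard
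with modular pair $(\widehat\Delta,\widehat J)$ by (S2). The map
$\sK\mapsto\widehat\sK$ preserves inclusions. For unitary or antiunitary $B$
we have $S_{B\sK}=BS_\sK B^{-1}$, and hence
$\widehat{B\sK}=(B\oplus B)\widehat\sK$.

Let $G=\mathrm{PSL}_2(\R)$ act on the circle $\R\cup\{\infty\}$. Let $h$
generate the dilations, and let $C$ be the pointed closed convex invariant
cone containing the generator of the translations $x\mapsto x+a$. Then
$\cW_+$ is the set of non-empty, non-dense open intervals, with
$W_0=(0,\infty)$. The only admissible element is the identity $e$, and the
corresponding complement is $W_0'=(-\infty,0)$. The cones $C_\pm$ are
half-lines in the lines $\g_{\pm1}$, and $\g_0=[\g_1,\g_{-1}]$.

Let $W\mapsto\sK(W)$ be the one-particle net of the $\mathrm U(1)$-current
(see \cite{Lo08}). It is isotone, it is covariant for a faithful positive
energy representation $U_0$, and $\sK(W_0')\subseteq\sK(W_0)'$. Define
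\[
U:=U_0\oplus U_0,\qquad \sH(W):=\widehat{\sK(W)},\qquad
Z(\xi,\eta):=(\eta,\xi).
\]
Then $U$ is faithful, and $\sH$ satisfies (Iso), (Cov) and (SC). The
involution $Z$ commutes with $U(G)$. With $J_0:=J_{\sK(W_0)}$ we have
$ZJ=JZ=J_0\oplus J_0$. Hence $JZJ=Z^{-1}$ and
\[
Z\sV'=ZJ\sV=(J_0\oplus J_0)\widehat{\sK(W_0)}=\widehat{\sK(W_0)'}
\supseteq\sH(W_0').
\]
So (CTL) holds, and all hypotheses of \cite[Thm.~3.10]{MNO26} are met. But
$Z$ does not commute with $\Delta$, by \eqref{eq:hat}. Thus $\delta(\R)$ is
not contained in $U(G)$, and (BW) fails.
\end{ex}

\section{Applications to nets of von Neumann algebras}\label{sec:vN}

Let $(\cA(W))_{W\in\cW_+}$ be von Neumann algebras on $\cH$ with
$\cA(g.W)=U(g)\cA(W)U(g)^{-1}$ for $g\in G$. Let $\Omega$ be a $U(G)$-fixed
vector that is cyclic and separating for $\cM:=\cA(W_0)$. Then
\[
\sH(W):=\overline{\{a\Omega: a=a^*\in\cA(W)\}}
\]
is a covariant net of standard subspaces, and $(\Delta,J)$ is the modular
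pair of $(\cM,\Omega)$. In particular $J\Omega=\Omega$, and $J\cM J=\cM'$ by
Tomita's Theorem.

\begin{cor}
Suppose that $\sH$ satisfies the hypotheses of Theorem~\ref{thm:BW} or of
Theorem~\ref{thm:SS}. Let $\alpha$ be admissible, and let $Z\in U(G)'$ be a
unitary with
\[
Z\Omega=\Omega,\qquad JZJ=Z^{-1},\qquad \cA(\Wa)\subseteq Z\cM'Z^{-1}.
\]
Then $\cA(\Wa)=Z\cM'Z^{-1}$ and $Z^2=U(\alpha)$. The net $\cA$ is covariant
for $*_\alpha$ and the extension $U^\alpha(\tau)=ZJ$. Moreover, {\rm(BW)}
holds if and only if $Z$ commutes with $\Delta$.
\end{cor}

\begin{proof}
Applying the selfadjoint parts of the inclusion to $\Omega$ shows that $Z$ is
an $\alpha$-twist for $\sH$. This gives the claims on $Z^2$ and (BW). The
operator $A=ZJU(r)$ satisfies
$\cM=A^2\cM A^{-2}\subseteq A\cM A^{-1}\subseteq\cM$, which is duality.
Covariance follows from \eqref{eq:star}, as in Proposition~\ref{prop:dual}.
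\end{proof}

\begin{rem}
The corollary gives \cite[Thm.~5.3]{MNO26}, again with the commutation
condition added for (BW). It gives the conclusions of \cite[Thm.~5.5]{MNO26}
for twisted local nets. The latter theorem also asserts that twisted locality
of the \emph{algebras} is automatic. We make no claim about that assertion.
\end{rem}

\appendix
\section{Standard subspaces}\label{app}

A closed real subspace $\sV\subseteq\cH$ is \emph{cyclic} if $\sV+i\sV$ is
dense, and \emph{standard} if also $\sV\cap i\sV=\{0\}$. Its symplectic
complement is
$\sV'=\{\eta\in\cH:\langle\eta,\xi\rangle\in\R\text{ for all }\xi\in\sV\}$.
For standard $\sV$, the Tomita operator $S_\sV(\xi+i\eta)=\xi-i\eta$, with
$\xi,\eta\in\sV$, has a polar decomposition $J\Delta^{1/2}$. We call
$(\Delta,J)$ the \emph{modular pair} of $\sV$, and write
$\delta(z)=\Delta^{-iz/2\pi}$ also for complex $z$.

We use the following basic consequences of the polar decomposition and the
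spectral theorem (see \cite{Lo08}).
\begin{itemize}
\item[(S1)] $\delta(t)\sV=\sV$ for $t\in\R$, and $J\sV=\sV'$. The subspace
$\sV'$ is standard with modular pair $(\Delta^{-1},J)$.
\item[(S2)] The formula $\sV=\Fix(J\Delta^{1/2})$ is a bijection between
standard subspaces and pairs $(\Delta,J)$, where $\Delta$ is positive,
selfadjoint and injective, $J$ is an antiunitary involution, and
$J\Delta J=\Delta^{-1}$. For unitary $u$, the modular pair of $u\sV$ is
$(u\Delta u^{-1},uJu^{-1})$.
\item[(S3)] For $\xi\in\sV$, the map $z\mapsto\delta(z)\xi$ is bounded and
continuous on the strip $\Sigma=\{z:0\le\operatorname{Im}z\le\pi\}$ and
holomorphic inside, with $\delta(t+i\pi)\xi=\delta(t)J\xi$. For
$\eta\in\sV'$ the same holds on $-\Sigma$, with
$\delta(t-i\pi)\eta=\delta(t)J\eta$.
\end{itemize}

In both lemmas, $\sV$ is standard, $T(a)=e^{iaP}$ is a unitary one-parameter
group, and $\eps\in\{1,-1\}$.

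\begin{lem}[Borchers' Theorem]\label{lem:borchers}
If $\eps P\ge0$ and $T(a)\sV\subseteq\sV$ for all $a\ge0$, then
\[
\delta(t)T(1)\delta(-t)=T(e^{\eps t})\quad\text{for }t\in\R,
\qquad\text{and}\qquad JT(1)J=T(-1).
\]
\end{lem}

\begin{proof}[Proof \rm(after Florig \cite{Fl98}; see also \cite{Lo08})]
Since $\eps P\ge0$, the operators $T(e^{\eps z})$, $z\in\Sigma$, are
contractions. They depend strongly continuously on $z$, and holomorphically
in the interior. For $\xi\in\sV$ and $\eta\in\sV'$, the function
\[
f(z):=\langle\delta(\bar z)\eta,\ T(e^{\eps z})\delta(z)\xi\rangle
\]
is therefore bounded and continuous on $\Sigma$ and holomorphic inside. For
$t\in\R$, both
\begin{align*}
f(t)&=\langle\delta(t)\eta,\ T(e^{\eps t})\delta(t)\xi\rangle,\\
f(t+i\pi)&=\langle T(e^{\eps t})\delta(t)J\eta,\ \delta(t)J\xi\rangle
\end{align*}
are real, because each pairs a vector of $\sV$ with a vector of $\sV'$. By
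repeated Schwarz reflection, $f$ extends to a bounded entire function, so it
is a real constant. The equalities $f(t)=f(0)=\overline{f(i\pi)}$ read
\[
\langle\eta,\delta(-t)T(e^{\eps t})\delta(t)\xi\rangle
=\langle\eta,T(1)\xi\rangle=\langle\eta,JT(-1)J\xi\rangle .
\]
The claim follows because $\sV$ and $\sV'$ are cyclic.
\end{proof}

\begin{lem}[Reflection Lemma]\label{lem:reflect}
Suppose that $\delta(t)T(1)\delta(-t)=T(e^{\eps t})$ for all $t\in\R$. If
$\xi\in\sV$ and $T(1)\xi\in\sV$, then $JT(1)\xi=T(-1)J\xi$.
\end{lem}

\begin{proof}
Let $E_n$ be the spectral projection of $P$ for $[-n,n]$. For real $z$, the
hypothesis gives
\[
E_n\delta(z)T(1)\xi=\exp\bigl(ie^{\eps z}PE_n\bigr)E_n\delta(z)\xi .
\]
As $PE_n$ is bounded, (S3) shows that both sides are continuous on $\Sigma$
and holomorphic inside. By Schwarz reflection and the identity theorem, they
agree on $\Sigma$. At $z=i\pi$ we obtain $E_nJT(1)\xi=T(-1)E_nJ\xi$. Now let
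$n\to\infty$.
\end{proof}

\end{document}
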